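# Arithmetic codings of hyperbolic automorphisms of the 2-torus, and monotone sequences of integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Sidorov and Vershik which decides when a hyperbolic automorphism of the 2-torus has a bijective arithmetic coding, and lists all such codings. For the companion matrix, two codes of one point give rise to a bounded sequence of integers whose modulus never increases. This confines the points with several codes to finitely many stable and unstable leaves. The rest of the theorem is linear algebra. The proof uses no arithmetic or measure on the symbolic compactum and no fundamental domain, and it is the same for all signs of the trace and the determinant.

## 0. Introduction

An arithmetic coding expands the points of a torus into two-sided series along the orbit of a homoclinic point. The construction is due to Vershik [Ver]. For the 2-torus, Sidorov and Vershik [SidVer] determined which of these codings are bijective almost everywhere. The purpose of this paper is to prove their result more simply.

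Let $T$ be an ergodic (equivalently, hyperbolic) automorphism of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ with matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, trace $r$ and determinant $\sigma=\pm1$. Put
$$
D=r^2-4\sigma,\qquad C=\begin{pmatrix}r&1\\-\sigma&0\end{pmatrix},\qquad f_T(x,y)=bx^2-(a-d)xy-cy^2 .
$$
The *Dirichlet group* is
$$
\mathcal U_D=\Bigl\{\tfrac12\bigl(x+y\sqrt D\bigr):\ x,y\in\mathbb Z,\ x^2-Dy^2=\pm4\Bigr\}.
$$

**Theorem** (Sidorov and Vershik).

I. *The automorphism $T$ has a bijective arithmetic coding precisely when $M$ and $C$ are conjugate in $GL(2,\mathbb Z)$.*

II. *These matrices are conjugate precisely when $f_T$ represents $1$ or $-1$ over $\mathbb Z$.*

III. *If bijective arithmetic codings exist, they are in a natural one-to-one correspondence with $\mathcal U_D$. Namely, this group acts on them simply transitively, by multiplication of the homoclinic parameter.*

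IV. *The $M$-orbit of $(x,y)\in\mathbb Z^2$ generates the group $\mathbb Z^2$ precisely when $f_T(y,-x)=\pm1$. Such a vector exists precisely when $M$ and $C$ are conjugate.*

In [SidVer] the group $\mathcal U_D$ is also described as the unit group of the field $\mathbb Q(\sqrt D)$. The two groups may differ, but they are canonically isomorphic, so the correspondence in III exists for both (see the Remark in §2.2).

The difficulty of the theorem lies in showing that one particular coding of $C$ is one-to-one almost everywhere. In [SidVer] the symbolic compactum is made into a group by a two-sided normalization based on [FrSo]. The number of preimages is then identified with the area of a plane domain, which is computed separately for $\sigma=-1$ and $\sigma=1$. Later work treats Pisot numbers of any degree. Schmidt [Sch1] assumes a finiteness property of $\beta$-expansions. Sidorov [Sid] assumes a weaker one and estimates the measure of the exceptional sequences. Barge [Bar] removes the assumption by means of tiling spaces. In the quadratic case one can also use the fact that the associated tiles are intervals, together with the equivalence of several tiling properties, see [BSSST], [MiSt].

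We replace these arguments by one observation: *if $|\mu|<1$ and the integers $h_n$ satisfy $|h_{n+1}-\mu h_n|<1$, then $|h_{n+1}|\le|h_n|$.* It leads to Theorem 2.1, which also gives an explicit exceptional set.

Several ingredients are borrowed. Lifting orbits to bounded real sequences is the method of Einsiedler and Schmidt [EiSch], [Sch1], see also [Sch2]. Our rule for choosing the lift is the recursion of a one-dimensional shift radix system [BSSST], applied to cosets of $\mathbb Z$. Examining the places where an integer difference is largest is a familiar device for sandpiles, cf. [SchVe]. The closest relative of our uniqueness argument known to us is the study of matching in [BCK], where the distance between two orbits of a map with quadratic Pisot slope is followed step by step. Finally, the matrices intertwining $M$ and $C$ are used in [SidVer] and [Sid].

The Theorem is proved in Sections 1 and 2, without using any of the results just mentioned. Section 3 makes the list in III explicit. The Appendix compares our definitions with the axioms of [SidVer].

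## 1. Basic notions and two lemmas

### 1.1. The compactum and the codings

Let $\lambda$ and $\mu$ be the eigenvalues of $M$, with $|\lambda|>1$. Thus $\lambda+\mu=r$, $\lambda\mu=\sigma$ and $|\mu|=1/|\lambda|$. They are irrational, so the corresponding eigenlines $E^u$ and $E^s$ contain no nonzero lattice points. The projection onto $E^u$ along $E^s$ is
$$
Pv=\frac{Mv-\mu v}{\lambda-\mu}.
$$
The *unstable* and *stable leaves* of $p\in\mathbb T^2$ are $p+E^u$ and $p+E^s$ modulo $\mathbb Z^2$.

We recall that $T^np\to0$ as $n\to+\infty$ only if $p$ lies on the stable leaf of $0$. Indeed, take lifts $p_n\to0$ of the points $T^np$. The integer vectors $p_{n+1}-Mp_n$ tend to zero, so they eventually vanish, and then $p_n\in E^s$. The same holds for $n\to-\infty$ and the unstable leaf.

Let $\mathfrak S$ be the group of bounded two-sided integer sequences under coordinatewise addition. Let $\tau$ be the shift, $(\tau\varepsilon)_n=\varepsilon_{n+1}$, and let $e$ be the sequence with $1$ at place $0$ and zeros elsewhere. The *remainders* of $\varepsilon\in\mathfrak S$ are the numbers $\rho_n=\sum_{k\ge1}\varepsilon_{n+k}\lambda^{-k}$. They form the only bounded solution of
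$$
\varepsilon_{n+1}=\lambda\rho_n-\rho_{n+1},\qquad n\in\mathbb Z,\tag{1.1}
$$
since two solutions differ by a multiple of $\lambda^n$.

**Definition.** A sequence is *greedy* if all its remainders lie in $[0,1)$. In that case $\varepsilon_{n+1}=\lfloor\lambda\rho_n\rfloor$. The compactum $\mathfrak X$ is the closure of the set of greedy sequences under coordinatewise convergence.

The remainders of any element of $\mathfrak X$ lie in $[0,1]$. For $r>0$, which is the standing assumption of [SidVer], $\mathfrak X$ is the two-sided $\beta$-compactum with $\beta=\lambda$ used there.

**Definition.** An *arithmetic coding* of $T$ is a pair $(\varphi,\mathfrak X)$, where $\varphi:\mathfrak S\to\mathbb T^2$ is a nonzero homomorphism which satisfies $\varphi\tau=T\varphi$ and is continuous on every uniformly bounded set of sequences. The coding is *bijective* if Lebesgue almost every point of $\mathbb T^2$ has exactly one preimage in $\mathfrak X$.

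**Lemma 1.1.** *An arithmetic coding is determined by the point $t=\varphi(e)$:*
$$
\varphi(\varepsilon)=\sum_{n\in\mathbb Z}\varepsilon_nT^{-n}t.\tag{1.2}
$$
*Moreover, $t=Pv \bmod\mathbb Z^2$ for exactly one $v\in\mathbb Z^2$.*

*Proof.* Formula (1.2) holds for finite sequences by additivity, and in general by truncation and continuity. Since $\tau^ne\to0$ as $n\to\pm\infty$, also $T^nt\to0$. So $t$ has a lift $p\in E^u$ and a lift $q\in E^s$. Then $v=p-q\in\mathbb Z^2$ and $Pv=p$. For uniqueness, suppose that $v$ and $Pv$ are both integral. Then $Pv$ and $v-Pv$ are lattice points on the eigenlines, so $v=0$. ∎

We call the vector $Pv$ the *homoclinic parameter* of the coding.

### 1.2. The associated form as a determinant

For a column $v=(x,y)\in\mathbb Z^2$, let $B_v$ be the matrix with columns $Mv$ and $v$.

**Lemma 1.2.**

1. *The integer matrices $B$ with $MB=BC$ are exactly the matrices $B_v$.*
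2. *We have $\det B_v=f_T(y,-x)$, and this number is nonzero if $v\neq0$.*
3. *The orbit $\{M^nv:n\in\mathbb Z\}$ generates the group $B_v\mathbb Z^2$.*

*Proof.* (1) If $B$ has columns $u,v$, the equation says that $u=Mv$ and $Mu=ru-\sigma v$. The second condition follows from the first, because $M^2=rM-\sigma I$.

(2) The determinant is $(ax+by)y-(cx+dy)x=f_T(y,-x)$. A nonzero integer vector is not an eigenvector of $M$.

(3) The group $\mathbb ZMv+\mathbb Zv$ is invariant under $M$ and under $M^{-1}=\sigma(rI-M)$. ∎

## 2. The number of preimages and the proof of the Theorem

Let $W(T)$ be the union of the stable leaf of $0$ and the unstable leaves of the fixed points of $T^2$. There are finitely many such points, since $\det(M^2-I)\ne0$. Hence $W(T)$ has Lebesgue measure zero.

### 2.1. The companion matrix

For $\varepsilon\in\mathfrak S$ put $w_n=\sum_{k\ge0}\mu^k\rho_{n-1-k}$. This is the only bounded solution of
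$$
\rho_n=w_{n+1}-\mu w_n,\qquad n\in\mathbb Z.\tag{2.1}
$$
Substituting (2.1) into (1.1) gives
$$
\varepsilon_n=rw_n-\sigma w_{n-1}-w_{n+1}.\tag{2.2}
$$
Define
$$
\psi(\varepsilon)=(w_0,\,-\sigma w_{-1})\bmod\mathbb Z^2 .
$$
This map is additive, and continuous on uniformly bounded sets. By (2.2) we have $\psi\tau=C\psi$, so that
$$
C^n\psi(\varepsilon)=(w_n,\,-\sigma w_{n-1})\bmod\mathbb Z^2,\qquad n\in\mathbb Z.\tag{2.3}
$$

**Theorem 2.1.** *Every point $p\in\mathbb T^2$ has a preimage in $\mathfrak X$ under $\psi$. If $p\notin W(C)$, it has only one.*

*Proof. Existence.* Let $z_n\in\mathbb R/\mathbb Z$ be the first coordinate of $C^np$. Then $p=(z_0,-\sigma z_{-1})$ and $z_{n+1}=rz_n-\sigma z_{n-1}$. Every real lift $w_n$ of $z_n$ determines a lift $w_{n+1}$ of $z_{n+1}$ by the rule
$$
0\le w_{n+1}-\mu w_n<1 .
$$
This rule preserves the bound $|w_n|\le1/(1-|\mu|)$. Each $z_n$ has a finite, nonempty set of lifts within that bound. Starting at time $-N$ and using a diagonal argument as $N\to\infty$, we obtain a bounded two-sided sequence of lifts obeying the rule.

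Define $\rho$ and $\varepsilon$ by (2.1) and (2.2). The $\varepsilon_n$ are integers, by the recurrence for $z_n$. Being bounded, $\rho$ and $w$ are the sequences attached to $\varepsilon$ above. So $\varepsilon$ is greedy and $\psi(\varepsilon)=p$.

*Uniqueness.* Let $\varepsilon\ne\varepsilon'$ be preimages of $p$ in $\mathfrak X$. We show that $p\in W(C)$.

Suppose first that a remainder of one of them, say $\rho_n$, is an integer. By (2.1) and (2.3), $C^{n+1}p=w_n\cdot(\mu,-\sigma)\bmod\mathbb Z^2$. Since $(\mu,-\sigma)$ is a $\mu$-eigenvector of $C$, the point $p$ lies on the stable leaf of $0$.

Now let all remainders of both sequences lie in $(0,1)$. The differences $h_n=w_n-w'_n$ are bounded. They are integers by (2.3), and they are not all zero by (2.2). By (2.1),
$$
\delta_n:=\rho_n-\rho_n'=h_{n+1}-\mu h_n\in(-1,1),\qquad\text{whence}\qquad |h_{n+1}|\le|h_n| .
$$
Therefore $|h_n|=\max_k|h_k|\ge1$ for all $n$ far enough to the left. From now on we consider only such $n$.

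The numbers $h_{n+1}$ and $\mu h_n$ have the same sign, as otherwise $|\delta_n|>1$. Thus $h_{n+1}=(\operatorname{sign}\mu)\,h_n$. It follows that $\delta_n$ depends only on the parity of $n$, and that $|\delta_n|\ge1-|\mu|$.

By the last inequality, the smaller of $\rho_n,\rho'_n$ lies in $(0,1/|\lambda|)$. The digit following such a remainder is a constant $\kappa$, namely $0$ if $\lambda>0$ and $-1$ if $\lambda<0$. Since $\varepsilon_{n+1}-\varepsilon'_{n+1}=\lambda\delta_n-\delta_{n+1}$ by (1.1), we get
$$
\varepsilon_{n+1}=\begin{cases}\kappa,&\delta_n<0,\\ \kappa+\lambda\delta_n-\delta_{n+1},&\delta_n>0.\end{cases}
$$
So, far to the left, $\varepsilon$ agrees with a sequence $\pi\in\mathfrak S$ satisfying $\tau^2\pi=\pi$. The point $q=\psi(\pi)$ is fixed by $C^2$, and
$$
C^{n}(p-q)=\psi\bigl(\tau^{n}(\varepsilon-\pi)\bigr)\to0\qquad\text{as } n\to-\infty .
$$
Hence $p$ lies on the unstable leaf of $q$. ∎

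### 2.2. An arbitrary matrix

**Theorem 2.2.** *The arithmetic codings of $T$ are exactly the maps $\varphi_v=B_v\psi$ with $v=(x,y)\in\mathbb Z^2\setminus\{0\}$. Each maps $\mathfrak X$ onto $\mathbb T^2$, and their restrictions to $\mathfrak X$ are distinct. The coding $\varphi_v$ has homoclinic parameter $Pv$, and every point outside $W(T)$ has exactly $|f_T(y,-x)|$ preimages in $\mathfrak X$ under it.*

*Proof.* By Lemma 1.2(1), $\varphi_v\tau=B_vC\psi=T\varphi_v$. Since $\psi(\mathfrak X)=\mathbb T^2$ and $\det B_v\neq0$, the restriction of $\varphi_v$ to $\mathfrak X$ is onto and determines $B_v$. In particular, $\varphi_v$ is an arithmetic coding.

For the sequence $e$ we have $\rho_n=\lambda^n$ when $n<0$, so $w_n=\lambda^n/(\lambda-\mu)$ when $n\le0$. Thus, modulo $\mathbb Z^2$,
$$
\psi(e)=\frac{(1,-\mu)}{\lambda-\mu},\qquad \varphi_v(e)=\frac{Mv-\mu v}{\lambda-\mu}=Pv .
$$
By Lemma 1.1 there are no other codings.

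The relation $MB_v=B_vC$ shows that $B_v$ maps $W(C)$ into $W(T)$. A point outside $W(T)$ therefore has $|\det B_v|$ preimages under the toral endomorphism $B_v$, none of which is in $W(C)$. It remains to apply Theorem 2.1 and Lemma 1.2(2). ∎

*Proof of the Theorem.* By Theorem 2.2 and Lemma 1.2, the following properties of a nonzero vector $v=(x,y)\in\mathbb Z^2$ are equivalent:

- the coding $\varphi_v$ is bijective;
- $f_T(y,-x)=\pm1$;
- $B_v\in GL(2,\mathbb Z)$;
- the orbit of $v$ generates $\mathbb Z^2$.

Every coding is some $\varphi_v$, and every integer solution of $MB=BC$ is some $B_v$. This proves I, II and IV.

For III, fix a vector $v_0$ with these properties. The map
$$
\alpha=m+n\lambda\ \longmapsto\ v=mv_0+nMv_0
$$
is a group isomorphism $\mathbb Z[\lambda]\to\mathbb Z^2$ which carries multiplication by $\lambda$ to $M$. It takes the ideal $\alpha\mathbb Z[\lambda]$ to the group generated by the orbit of $v$. So $\varphi_v$ is bijective if and only if $\alpha$ is a unit of $\mathbb Z[\lambda]$. The homoclinic parameter of $\varphi_v$ is $Pv=\alpha Pv_0$.

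Finally, $\mathbb Z[\lambda]$ consists of the numbers $\frac12(x+y\sqrt D)$ with $x\equiv ry\pmod 2$. Such a number is a unit exactly when $x^2-Dy^2=\pm4$, and this equation implies the congruence. Hence the unit group of $\mathbb Z[\lambda]$ is $\mathcal U_D$. ∎

**Remark.** By Dirichlet's unit theorem, the units of the field $\mathbb Q(\lambda)$ are the numbers $\pm\eta^k$, $k\in\mathbb Z$, for a unique $\eta>1$. The subgroup $\mathcal U_D$ contains $-1$ and $\lambda$, so it equals $\{\pm\eta^{jk}:k\in\mathbb Z\}$ for a unique $j\ge1$. The isomorphism $\pm\eta^k\mapsto\pm\eta^{jk}$ turns III into a correspondence with the units of the field. The index $j$ can exceed $1$: for $\lambda=2+\sqrt5$ it is $3$.

**Example.** For $M=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ we have $\det B_v=y^2+xy-x^2$. The vector $v=(0,1)$ gives a bijective coding with parameter $\frac1{\sqrt5}(1,\lambda^{-1})$. The vector $v=(2,-1)$ gives a five-to-one coding with parameter $(1,\lambda^{-1})$. These are the two Fibonacci codings compared in [SidVer, §2].

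## 3. Minimal codings and the list of bijective ones

Theorem 2.2 shows at once that the least multiplicity of an arithmetic coding of $T$ is the minimum of $|f_T|$ on $\mathbb Z^2\setminus\{0\}$. This is [SidVer, Corollary 3.2]. We also recover the explicit form of III given in [SidVer, Theorem 2.6]. Put $\theta=\frac12(1+\sqrt5)$.

**Proposition 3.1.**

1. *We have $\mathcal U_D=\{\pm\lambda^k:k\in\mathbb Z\}$, unless $\sigma=1$ and $|r|=3$. In that case $\mathcal U_D=\{\pm\theta^k:k\in\mathbb Z\}$.*
2. *Suppose that $T$ has a bijective arithmetic coding and $M=K^l$ with $K\in GL(2,\mathbb Z)$, $l\ge2$. Then $l=2$, and one of $\pm K$ is conjugate to $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.*

*Proof.* (1) Changing the signs of $r$ and $\lambda$ if necessary, we assume $\lambda>1$. It suffices to find all units $\alpha=m+n\lambda$ with $1<\alpha<\lambda$. The conjugate of such a unit is $\bar\alpha=\pm1/\alpha$, so
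$$
0<n\sqrt D=\alpha-\bar\alpha<\lambda+1/\lambda .
$$
If $\sigma=-1$, the right side is $\sqrt D$, which is impossible. If $\sigma=1$, it is $r<2\sqrt D$, so $n=1$ and $\alpha-\bar\alpha=\lambda-1/\lambda$. As $\alpha\neq\lambda$, this forces $\bar\alpha=-1/\alpha$. The positive integer $s=\alpha+\bar\alpha$ then satisfies $s^2+4=r^2-4$. Hence $r=3$, $s=1$ and $\alpha=\theta$. In this case $\theta=\lambda-1$ does belong to $\mathbb Z[\lambda]$, and $\lambda=\theta^2$.

(2) With $v_0$ as in §2.2, write $Kv_0=mv_0+nMv_0$. Since $K$ commutes with $M$, we get $K=mI+nM$. So $\alpha=m+n\lambda$ is a unit with $\alpha^l=\lambda$. By (1), $l=2$ and $\alpha=\pm\theta$, so $r=3$, $\sigma=1$ and $\pm K=M-I$. The matrix $M-I$ has trace $1$ and determinant $-1$, and the orbit of $v_0$ under it generates $\mathbb Z^2$. Now apply IV. ∎

## Appendix. Comparison with the original axioms

### A.1. Positive trace

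Let $r>0$. In [SidVer] the compactum is specified by axioms. We check that they lead to the same codings as our definition.

By Parry's theorem [Pa], a sequence is greedy if and only if its digits are nonnegative and all its right tails are lexicographically smaller than
$$
(r,0,r,0,\dots)\quad\text{if }\sigma=-1,\qquad\qquad(r-1,r-2,r-2,\dots)\quad\text{if }\sigma=1 .
$$
In $\mathfrak X$ equality is allowed as well. So for $\sigma=-1$ the digits are $0,\dots,r$, and $r$ must be followed by $0$. For $\sigma=1$ the digits are $0,\dots,r-1$, and the words $(r-1)(r-2)^j(r-1)$, $j\ge0$, are forbidden. These are the Markov and sofic compacta of [SidVer].

The axioms concern a pair $(\varphi,\mathfrak Y)$.

- The map $\varphi$ is a continuous homomorphism with $\varphi\tau=T\varphi$, defined on the semigroup of nonnegative integer sequences with $\sum\varepsilon_n\lambda^{-|n|}<\infty$.
- The set $\mathfrak Y$ is a closed, shift-invariant, total subset of this semigroup.
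- The restriction of $\varphi$ to $\mathfrak Y$ is onto, and is one-to-one on finite sequences.

Two terms need to be made precise. We take continuity along coordinatewise convergent sequences dominated by one element of the semigroup. Some such restriction is necessary, because $N_k\tau^ke\to0$ for arbitrary natural numbers $N_k$. We call $\mathfrak Y$ *total* if, for every right tail $\omega$ of one of its elements, it contains each nonnegative sequence whose right tails are all lexicographically at most $\omega$. This is how totality is used in the proof of [SidVer, Theorem 1.2].

**Proposition A.1.** *The pairs satisfying these axioms are exactly $(\varphi_v,\mathfrak X)$, $v\neq0$, where $\varphi_v$ is extended to the semigroup by the series (1.2).*

*Proof.* The proof of Lemma 1.1 applies unchanged, so $\varphi$ is given by (1.2) with $t=Pv$, $v\ne0$. Conversely, each such series defines a continuous homomorphism with $\varphi\tau=T\varphi$, because the distance from $T^nt$ to $0$ is $O(\lambda^{-|n|})$.

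The set $\mathfrak X$ is total by its description above, and $\varphi_v(\mathfrak X)=\mathbb T^2$. A finite sequence in $\mathfrak X$ is greedy, so it is determined by its value $\sum\varepsilon_n\lambda^{-n}$. Its image is this value times $Pv$, and $E^u$ projects injectively to the torus. Thus $(\varphi_v,\mathfrak X)$ satisfies the axioms.

Now let $(\varphi_v,\mathfrak Y)$ satisfy them, and suppose that $\mathfrak Y\not\subset\mathfrak X$. Then some element of $\mathfrak Y$ has a tail lexicographically at least $(u,0,0,\dots)$. Here $u=(r,1)$ if $\sigma=-1$, and $u=(r-1)(r-2)^j(r-1)$ for some $j$ if $\sigma=1$. By totality, $\mathfrak Y$ contains both of the following words of equal length, padded with zeros:
$$
(0,u)\ \text{ and }\ (1,0,0)\quad\text{if }\sigma=-1,\qquad\qquad(0,u,0)\ \text{ and }\ (1,0,\dots,0,1)\quad\text{if }\sigma=1 .
$$
Their difference is a sum of shifts of the word $(-1,r,-\sigma)$, whose value is $0$. This contradicts injectivity on finite sequences. Hence $\mathfrak Y\subset\mathfrak X$.

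Finally, $\mathfrak X$ is an irreducible sofic shift of entropy $\log\lambda$. A proper subshift of an irreducible sofic shift has strictly smaller entropy [LiMa, Corollary 4.4.9]. Since $T$ is a factor of $\mathfrak Y$ and has entropy $\log\lambda$, we conclude that $\mathfrak Y=\mathfrak X$. ∎

### A.2. Negative trace

For $r<0$, Sidorov and Vershik pass to $-T$ and use its compactum, read backwards. The automorphisms $T$, $-T$ and $T^{-1}$ have the same $D$, while $f_{-T}=-f_T$ and $f_{T^{-1}}=-\sigma f_T$. So the Theorem remains true if "coding of $T$" is taken to mean a coding of $-T$, or a coding of $T^{-1}$ read backwards. For $\sigma=-1$ the latter are precisely the maps (1.2) on the reversed Markov compactum.

For $\sigma=1$ and $R=-r\ge3$, the compactum of $-T$ cannot satisfy the axioms for $T$ itself. Indeed, the admissible words $(1,R-1,0,0)$ and $(0,0,R-1,1)$ have the same image under every map (1.2), because
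$$
1+(R-1)z-(R-1)z^2-z^3=(1-z)(1+Rz+z^2)
$$
vanishes at $z=T^{-1}$. This is why we built $\mathfrak X$ from $\lambda$ rather than $|\lambda|$. With that choice, Sections 1 and 2 prove the Theorem for every hyperbolic $T$, with the exact relation $\varphi\tau=T\varphi$.

## References

[Bar] M. Barge, *The Pisot conjecture for β-substitutions*, Ergodic Theory Dynam. Systems **38** (2018); arXiv:1505.04408.

[BCK] H. Bruin, C. Carminati and C. Kalle, *Matching for generalised β-transformations*, Indag. Math. **28** (2017); arXiv:1610.01872.

[BSSST] V. Berthé, A. Siegel, W. Steiner, P. Surer and J. Thuswaldner, *Fractal tiles associated with shift radix systems*, Adv. Math. **226** (2011); arXiv:0907.4872.

[EiSch] M. Einsiedler and K. Schmidt, *Markov partitions and homoclinic points of algebraic $\mathbb Z^d$-actions*, Proc. Steklov Inst. Math. **216** (1997), 259–279.

[FrSo] Ch. Frougny and B. Solomyak, *Finite beta-expansions*, Ergodic Theory Dynam. Systems **12** (1992), 713–723.

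[LiMa] D. Lind and B. Marcus, *An Introduction to Symbolic Dynamics and Coding*, Cambridge Univ. Press, 1995.

[MiSt] M. Minervino and W. Steiner, *Tilings for Pisot beta numeration*, Indag. Math. **25** (2014); arXiv:1310.1277.

[Pa] W. Parry, *On the β-expansions of real numbers*, Acta Math. Acad. Sci. Hungar. **11** (1960), 401–416.

[Sch1] K. Schmidt, *Algebraic coding of expansive group automorphisms and two-sided beta-shifts*, Monatsh. Math. **129** (2000), 37–61.

[Sch2] K. Schmidt, *Representations of toral automorphisms*, arXiv:1508.03154.

[SchVe] K. Schmidt and E. Verbitskiy, *Abelian sandpiles and the harmonic model*, Comm. Math. Phys. **292** (2009); arXiv:0901.3124.

[Sid] N. Sidorov, *Bijective and general arithmetic codings for Pisot automorphisms of the torus*, arXiv:math/0006159.

[SidVer] N. Sidorov and A. Vershik, *Bijective arithmetic codings of hyperbolic automorphisms of the 2-torus, and binary quadratic forms*, J. Dynam. Control Systems **4** (1998); arXiv:math/9810085.

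[Ver] A. M. Vershik, *Arithmetic isomorphism of hyperbolic toral automorphisms and sofic shifts*, Funct. Anal. Appl. **26** (1992), 170–173.
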